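\documentclass{article}

\usepackage{amsmath, amsthm, amssymb}

\title{Integral cohomology of spaces of flat SU(2)-bundles over closed surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{define}{Definition}
\newtheorem{rmk}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\fib}{\mathrm{fib}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\MM}{\mathcal{M}}

\begin{document}

\maketitle

\begin{abstract}
We compute the integral cohomology groups of $\Hom(\pi_1(\Sigma),SU(2))$, and of its twisted companion, for every closed surface $\Sigma$. For nonorientable $\Sigma$ all torsion has order two, and we give a closed formula for it, both for the variety and for the moduli stack. For orientable $\Sigma$ we give explicit presentations, and the order of the torsion grows without bound with the genus. In spite of this difference, the mod 2 Betti numbers depend only on the Euler characteristic of $\Sigma$, and the same is true for $SO(3)$. This supplies the characteristic missing from Newstead's 1967 computation and confirms a conjecture of Scaduto and Stoffregen.
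\end{abstract}

\section{Introduction}\label{intro}

Let $G=SU(2)$, let $\Sigma$ be a closed connected surface other than the sphere, and set $k=2-\chi(\Sigma)$. Define $w_\Sigma: G^k\to G$ by
$$ w_\Sigma(g_1,\dots,g_k)=\begin{cases} [g_1,g_2]\cdots[g_{k-1},g_k] & \text{if $\Sigma$ is orientable,}\\ (-g_1^2)\cdots(-g_k^2) & \text{if $\Sigma$ is nonorientable.}\end{cases}$$
The signs are chosen so that $1$ is the only critical value in both cases. We study the \textbf{regular} and \textbf{singular representation varieties}
$$ X^r:=w_\Sigma^{-1}(-1),\qquad X^s:=w_\Sigma^{-1}(1).$$
The space $\Hom(\pi_1(\Sigma),G)$ is $X^s$ for even $k$ and $X^r$ for odd $k$, and its quotient stack under conjugation is the moduli stack of flat $G$-bundles over $\Sigma$. The other variety parametrizes framed flat bundles with holonomy $-1$ around a puncture.

For orientable $\Sigma$, Newstead \cite{N} found the Betti numbers of $X^r$ over every field of characteristic other than 2, as a step towards those of the moduli space of stable bundles. Scaduto--Stoffregen \cite{SS} adapted his Mayer--Vietoris argument to characteristic 2 and arrived at a conjectural recursion, which they verified in part. The rational cohomology of $X^s$ was studied by Cappell--Lee--Miller \cite{CLM}, and its integral cohomology in genus one by Adem--Cohen \cite{AC}.

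For nonorientable $\Sigma$, Yang--Mills Morse theory was developed by Ho--Liu \cite{HL}. Baird \cite{B} proved that the conjugation action is equivariantly formal over $\Q$, and that
\begin{equation}\label{baird}
\begin{aligned}
P_t(X^r;\Q)&=(1+t^3)^{k-1}+(t+t^2)^{k-1},\\
P_t(X^s;\Q)&=(1+t^3)^{k-1}+t^2(t+t^2)^{k-1}.
\end{aligned}
\end{equation}
He noted that (\ref{baird}) persists in odd characteristic, and showed that it fails in characteristic 2 in all but three cases, by detecting 2-torsion in $H_2$. His later work on groups of higher rank \cite{B2} uses coefficients of characteristic zero.

Thus for both kinds of surface the difficulty lies at the prime 2. We find that at this prime the two problems have the same answer. For $m\in\Z$, set
$$ p_m(t)=\begin{cases} 1+t^2+\dots+t^{2m-2} & \text{if } m>0,\\ 0 & \text{if } m=0,\\ t^{-3}+t^{-5}+\dots+t^{2m-1} & \text{if } m<0.\end{cases}$$

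\begin{thm}\label{modtwo}
Whether or not $\Sigma$ is orientable,
\begin{align*}
P_t(X^r;\F_2)&=\sum_{q=0}^k\binom kq t^{3q}\,p_{k-2q}(t),\\
P_t(X^s;\F_2)&=\sum_{q=0}^k\binom kq t^{3q}\,p_{k-2q+1}(t).
\end{align*}
The mod 2 Poincar\'e series of the stacks $[X^r/G]$ and $[X^s/G]$ are obtained by dividing by $1-t^4$.
\end{thm}

\subsection{Summary of results}

Over the integers the two kinds of surface behave differently.

\begin{thm}\label{nonor}
Let $\Sigma$ be nonorientable and let $X=X^r$ or $X^s$. The torsion subgroup of $H^d(X;\Z)$ is $(\Z/2)^{\tau_d}$, where
$$\sum_d\tau_dt^d=\frac{t}{1+t}\Big(P_t(X;\F_2)-P_t(X;\Q)\Big)$$
is given by Theorem \ref{modtwo} and (\ref{baird}). Moreover $H^*_G(X;\Z)\cong H^*(X;\Z)\otimes H^*(BG;\Z)$ as graded groups.
\end{thm}

To state the orientable result, let $V_j=\Z[\epsilon_1,\dots,\epsilon_j]/(\epsilon_i^2-1)$ be the group ring of $(\Z/2)^j$. Let $I_\pm(c)\subset V_j$ be the ideal generated by the products $\prod_{i\in J}(1\pm\epsilon_i)$ over subsets $J\subset\{1,\dots,j\}$ with $|J|\geq c$. Thus $I_\pm(c)=V_j$ for $c\leq0$ and $I_\pm(c)=0$ for $c>j$. Define
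$$ Q_j(c,c')=V_j/\big(I_+(c)+I_-(c')\big),\qquad K_j(c,c')=I_+(c)\cap I_-(c').$$

\begin{thm}\label{orient}
Let $\Sigma$ be orientable of genus $h$. Then $H^*(X^r;\Z)$ is the direct sum, over $0\leq j\leq h$ and $e\in\Z$, of $2^{h-j}\binom hj$ copies of each of the groups
\begin{align*}
Q_j\big(\lfloor e/3\rfloor+1,\ 2j-e\big)&\quad\text{in degree } 3(h-j)+2e,\\
K_j\big(\lfloor e/3\rfloor+1,\ 2j-e\big)&\quad\text{in degree } 3(h-j)+2e-1.
\end{align*}
The same holds for $X^s$ with $2j-e$ replaced by $2j-e+1$. In particular, $H^{4h-2}(X^r;\Z)$ has a cyclic summand of order $2^{\lceil 2h/3\rceil}$.
\end{thm}

For example, when $k=4$ the two 9-manifolds $X^r$ both have mod 2 Betti numbers $1,0,1,5,5,5,5,1,0,1$. Their integral cohomology in degrees 2 to 7 is as follows.
$$\begin{array}{c|cccccc}
\Sigma & H^2&H^3&H^4&H^5&H^6&H^7\\ \hline
\text{orientable}&\Z&\Z^4&\Z/4&(\Z/2)^4&\Z^4\oplus\Z/4&\Z\\
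\text{nonorientable}&0&\Z^4\oplus\Z/2&\Z^3&\Z^3\oplus(\Z/2)^2&\Z^4&\Z/2
\end{array}$$

Theorem \ref{modtwo} yields the Betti numbers conjectured in \cite{SS}.

\begin{cor}\label{ssconj}
Let $b^h_d$ be the mod 2 Betti numbers of $X^r$ for the orientable surface of genus $h$, and let $m_d^h$ be the Betti numbers of $G^{2h}$. Then
\begin{align*}
b_d^{h+1}&=b^h_{d-2}+2b^h_{d-3}+b^h_{d-4}+m^h_d-m^h_{d-4}&&\text{for } d\leq 3h-1,\\
b_d^h&=2^{2h-1}-\tfrac12\tbinom{2h}{h}&&\text{for } 3h-3\leq d\leq 3h,
\end{align*}
and the remaining values follow from Poincar\'e duality. Their sum is $2h\binom{2h}h$.
\end{cor}

It also determines the mod 2 rank of the Lefschetz operator on the moduli space of stable bundles in every degree (Corollary \ref{lefschetz}).

There is a parallel result for the other simple group of rank one. The variety $\Hom(\pi_1(\Sigma),SO(3))$ is the disjoint union of $Y^r=X^r/\{\pm1\}^k$ and $Y^s=X^s/\{\pm1\}^k$.

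\begin{thm}\label{sothree}
Whether or not $\Sigma$ is orientable,
\begin{align*}
P_t(Y^r;\F_2)&=\frac{(1+t+t^2+t^3)^k-(t+t^2)^k}{1+t^3},\\
P_t(Y^s;\F_2)&=P_t(Y^r;\F_2)+(t+t^2)^k,
\end{align*}
and the action of $SO(3)$ is equivariantly formal over $\F_2$. If $\Sigma$ is nonorientable, the integral cohomology of either space is the sum of $H^*(SO(3)^{k-1};\Z)$ and an elementary abelian 2-group.
\end{thm}

These results concern groups of rank one and the additive structure of cohomology. We do not treat higher rank, cup products, or the torsion of the orbit spaces $X/G$. We also have no closed formula for the elementary divisors of the groups $Q_j$.

Our method is to push the constant sheaf forward along $w_\Sigma$. (An interpretation of (\ref{baird}) by constructible sheaves on $SU(2)$ was suggested in \cite{B}.) The result is a convolution power of a single complex on $G$. The key point is that the complex of the squaring map is an extension of two complexes that are \emph{invertible} under convolution, with extension class divisible by 2. Dyck's relation $T^2\#\R P^2\cong(\R P^2)^{\#3}$ then carries the nonorientable calculation over to orientable surfaces.

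Two ingredients are adapted from elsewhere. The invertibility is of the kind familiar from Radon transforms on spheres and the sheaf quantization of geodesic flows \cite{KS}, \cite{GKS}. The passage to vector bundles on $\mathbb P^1$ in \S\ref{lattices} is modelled on the coherent-constructible correspondence of Bondal and Fang--Liu--Treumann--Zaslow \cite{FLTZ}, with $S^3$ in place of the circle, and on Klyachko's description of toric bundles by filtrations \cite{K}.

In \S\ref{convolution} we set up the convolution calculus, and in \S\ref{nonorsec} we apply it to nonorientable surfaces. In \S\ref{lattices} we encode certain complexes by lattices with two filtrations, and in \S\ref{orsec} we identify the lattice of the commutator map. Equivariant cohomology is treated in \S\ref{equivariant} and the group $SO(3)$ in \S\ref{sosec}.

\emph{Notational conventions}: Coefficients are integral unless indicated, and $P_t$ denotes the Poincar\'e series. Tensor products of complexes are derived. We write $\Hom^d(F,F')=\Hom(F,F'[d])$, and $\fib(f)$ for the cone of $f$ shifted by $[-1]$. Standard facts about sheaves are taken from \cite{KS}.

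\section{Convolution of sheaves on $SU(2)$}\label{convolution}

\subsection{The category $\CC$}

Let $m:G\times G\to G$ be multiplication. The convolution $F*F'=Rm_*(F\boxtimes F')$ makes the bounded derived category of sheaves of abelian groups on $G$ into a monoidal category. Its unit $\delta$ is the skyscraper sheaf $\Z$ at $1$.

For a semialgebraic map $f:Y\to G$ with $Y$ compact, write $[f]=Rf_*\Z_Y$. By proper base change, the stalk $[f]_g$ computes $H^*(f^{-1}(g))$. By the K\"unneth formula, $[f]*[f']$ is the complex of the map $(y,y')\mapsto f(y)f'(y')$. We also have
\begin{equation}\label{kunneth}
R\Gamma(F*F')\cong R\Gamma(F)\otimes R\Gamma(F'),\qquad F*\Z_G\cong R\Gamma(F)\otimes\Z_G\cong\Z_G*F,
\end{equation}
where the second formula follows by shearing $G\times G$.

Let $j:U=G\setminus\{1\}\hookrightarrow G$. Let $\CC$ be the full subcategory of complexes whose cohomology sheaves have finitely generated stalks and are locally constant on $U$. Since $U\cong\R^3$, such a complex is constant on $U$. Hence $\CC$ is generated under shifts and cones by $\delta$ and
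$$B:=j_!\Z_U,$$
or equally by $\delta$ and $\Z_G$. By (\ref{kunneth}), $\CC$ is closed under convolution.

\subsection{An invertible complex}

Let $D=\{x\in G\mid \mathrm{Tr}(x)\geq0\}$, a closed 3-ball with centre $1$, and define $\phi:D\to G$ by $\phi(x)=-x^2$. This map takes the interior of $D$ homeomorphically onto $U$ and collapses $\partial D\cong S^2$ to $1$. Set
$$A:=[\phi]\in\CC.$$
Then $R\Gamma(A)=\Z$, and there is a distinguished triangle
\begin{equation}\label{trib}
\Z_G\longrightarrow A\overset{b}{\longrightarrow}\delta[-2].
\end{equation}
In particular $\delta$ and $A$ also generate $\CC$.

\begin{lem}\label{invertible}
$A*B\cong\delta[-3]\cong B*A$.
\end{lem}

\begin{proof}
The stalk of $A*B$ at $g$ is the compactly supported cohomology of
$$\{(x,y)\in D\times U\mid\phi(x)y=g\}\cong D\setminus\phi^{-1}(g),$$
which is $H^*(D,\phi^{-1}(g))$. This vanishes for $g\neq1$, and is $\Z$ in degree 3 for $g=1$. The same argument applies to $B*A$.
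\end{proof}

Thus the convolution powers $A^m$ are defined for all $m\in\Z$, with $A^{-1}=B[3]$, and $R\Gamma(A^m)=\Z$. Convolving (\ref{trib}) with $A^m$ gives triangles
\begin{equation}\label{tripowers}
\Z_G\longrightarrow A^{m+1}\longrightarrow A^m[-2].
\end{equation}

\begin{lem}\label{stalks}
For $F\in\CC$ we have $F_1\cong(F*A)_{-1}$. The stalks of $A^m$ at $-1$ and at $1$ have free cohomology, with Poincar\'e polynomials $p_m(t)$ and $p_{m+1}(t)$ respectively.
\end{lem}

\begin{proof}
We have $(F*A)_{-1}=R\Gamma(D,\psi^*F)$, where $\psi(x)=-\phi(x)^{-1}=x^{-2}$. The complex $\psi^*F$ has locally constant cohomology on $D\setminus\{1\}\cong S^2\times(0,1]$, so it has no compactly supported cohomology there. Hence $R\Gamma(D,\psi^*F)\cong F_1$.

The stalk of $A^0=\delta$ at $-1$ is zero. Starting from this, apply (\ref{tripowers}) inductively in both directions. Only even degrees occur for $m>0$ and only odd degrees for $m<0$, so no cancellation takes place and we obtain $p_m$. The stalk at $1$ follows from the first statement.
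\end{proof}

\subsection{An acyclic complex}

Restriction to a point of $\partial D$ gives a morphism $a:A\to\delta$ which is an isomorphism on $R\Gamma$. Define $E$ by the triangle
\begin{equation}\label{tria}
E\longrightarrow A\overset{a}{\longrightarrow}\delta.
\end{equation}
Then
\begin{equation}\label{stalkE}
R\Gamma(E)=0,\qquad E_{-1}\cong\Z,\qquad E_1\cong\Z[-2].
\end{equation}
By (\ref{kunneth}) we have $E*\Z_G=\Z_G*E=0$, so $b$ induces isomorphisms
\begin{equation}\label{AE}
E*A\cong E[-2]\cong A*E.
\end{equation}

For $F\in\CC$ and $m,d\in\Z$, put
$$M_m^d(F):=\Hom^d(A^m,F).$$
Because $A$ is invertible, $M_{m+1}^d(F*A)\cong M_m^d(F)$. Since $\Hom^d(B,F)=H^d(U,F)=H^d(F_{-1})$, Lemma \ref{stalks} gives
\begin{equation}\label{stalkhom}
H^d(F_{-1})\cong M_{-1}^{d+3}(F),\qquad H^d(F_1)\cong M_{-2}^{d+3}(F).
\end{equation}
Combining this with (\ref{AE}), we get
\begin{equation}\label{ME}
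M_m^d(F*E)\cong M_{-1}^d(F*E*A^{-m-1})\cong H^{d+2m-1}\big((F*E)_{-1}\big).
\end{equation}

\begin{lem}\label{rigid}
$\Hom^2(E,E)=0$ and $\Hom^*(E,\Z_G)=0$.
\end{lem}

\begin{proof}
By (\ref{tria}) there is an exact sequence $M_1^2(E)\to\Hom^2(E,E)\to M_0^3(E)$, and both ends vanish by (\ref{ME}) and (\ref{stalkE}). The second statement follows from $R\Gamma(E)=0$ by Poincar\'e--Verdier duality.
\end{proof}

\section{Nonorientable surfaces}\label{nonorsec}

Let $s:G\to G$ be the map $s(x)=-x^2$ and let $S=[s]$. For nonorientable $\Sigma$ we have $[w_\Sigma]=S^k$, so the cohomology of $X^r$ and $X^s$ is that of the stalks of $S^k$ at $-1$ and $1$.

\subsection{The squaring map}

The open hemisphere $G\setminus D$ is mapped by $s$ homeomorphically onto $U$, and $s|_D=\phi$. This gives a triangle
\begin{equation}\label{triS}
B\longrightarrow S\longrightarrow A\overset{\kappa}{\longrightarrow}B[1]=A^{-1}[-2].
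\end{equation}
Let $a':\delta[-2]\to A^{-1}[-2]$ be obtained by convolving $a$ with $A^{-1}[-2]$.

\begin{prop}\label{two}
$\kappa=\pm2\,a'\circ b$.
\end{prop}

\begin{proof}
Let $T$ be the cone of the natural map $\Z_G\to S$. The octahedral axiom for $\Z_G\to S\to A$ gives a triangle
$$T\longrightarrow\delta[-2]\overset{\kappa'}{\longrightarrow}A^{-1}[-2]$$
with $\kappa=\kappa'\circ b$. The group $\Hom(\delta,A^{-1})\cong\Hom(A,\delta)=H_0(\partial D)$ is generated by $a$, so $\kappa'=c\,a'$ for some integer $c$. Since $a'$ is an isomorphism on $R\Gamma$, we find $H^3(G,T)\cong\Z/c$.

On the other hand, $H^3(G,T)$ is the cokernel of $s^*$ on $H^3(G)$. The generic fibre of $s$ is a pair $\pm x$, and $x\mapsto-x$ preserves orientation, so $s$ has degree $\pm2$. Hence $c=\pm2$.
\end{proof}

\begin{cor}\label{structure}
The complex $S$ has the following properties.
\begin{enumerate}
\item[(i)] With $\F_2$ coefficients, $S\cong A\oplus A^{-1}[-3]$.
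\item[(ii)] There is a distinguished triangle $A\otimes\Z/2\,[-1]\to S\to\Z_G\oplus E$.
\item[(iii)] $S*E\cong E[-1]\oplus E[-2]$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (i) holds because $\kappa$ vanishes mod 2.

For (ii), the octahedral axiom gives triangles
$$\fib(2:A\to A)\to S\to\fib(a'b),\qquad \fib(b)\to\fib(a'b)\to\fib(a').$$
Here $\fib(b)=\Z_G$, and $\fib(a')=E*A^{-1}[-2]\cong E$ by (\ref{AE}). The second triangle splits by Lemma \ref{rigid}.

For (iii), convolve (\ref{triS}) with $E$. By (\ref{AE}) we obtain $E[-1]\to S*E\to E[-2]$, whose connecting morphism lies in $\Hom^2(E,E)=0$.
\end{proof}

\subsection{Betti numbers and torsion}

We now prove the nonequivariant statements of Theorems \ref{modtwo} and \ref{nonor} for nonorientable $\Sigma$. The equivariant statements are proved in \S\ref{equivariant}.

\begin{proof}[Proof of Theorem \ref{modtwo}, nonorientable case]
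Reduction of coefficients commutes with convolution. By Corollary \ref{structure}(i), over $\F_2$ we have
$$S^k\cong\bigoplus_{q=0}^k\big(A^{k-2q}[-3q]\big)^{\oplus\binom kq}.$$
Take stalks using Lemma \ref{stalks}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonor}]
Convolve the triangle of Corollary \ref{structure}(ii) on the left with $S^{k-1}$ and take the stalk at $g=\pm1$. We obtain exact sequences
$$H^{d-1}\big((S^{k-1}*A)_g\otimes\Z/2\big)\to H^d(X)\to H^d(G^{k-1})\oplus H^d\big((S^{k-1}*E)_g\big),$$
in which the second map becomes an isomorphism after inverting 2.

By Corollary \ref{structure}(iii), $S^{k-1}*E$ is a sum of shifts of $E$, counted by $(t+t^2)^{k-1}$. So by (\ref{stalkE}) the group on the right is free, and its ranks recover (\ref{baird}). The torsion of $H^d(X)$ therefore lies in the image of the group on the left, which is killed by 2. The formula for $\tau_d$ follows from the universal coefficient theorem.
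\end{proof}

\section{Bifiltered lattices}\label{lattices}

To handle the commutator map integrally, we need a way to compute convolution powers of complexes that do not split into invertible ones.

\subsection{A polynomial ring}

Convolution of morphisms makes $R=\bigoplus_{m\geq0}\Hom^*(A^m,\delta)$ into a ring, bigraded by $(m,d)$. The morphisms $a$ and $b$ have bidegrees $(1,0)$ and $(1,-2)$.

\begin{lem}\label{ring}
$R$ is the polynomial ring $\Z[a,b]$. Moreover $x*1_A=1_A*x$ for $x=a,b$.
\end{lem}

\begin{proof}
Let $Z_m=\{(x_1,\dots,x_m)\in D^m\mid\prod\phi(x_i)=1\}$. By adjunction $R_m^d=H_{-d}(Z_m)$, and the product is induced by the inclusions $Z_m\times Z_{m'}\subset Z_{m+m'}$. By Lemma \ref{stalks}, $R_m^d$ is $\Z$ for $d=0,-2,\dots,-2m$ and zero otherwise. The classes $a$ and $b$ are the point class and a fundamental class of $Z_1=S^2$.

The map $D\to Z_2$, $x\mapsto(x,x^{-1})$, restricts on $\partial D$ to the graph of the antipodal map in $S^2\times S^2$. The class of this graph is $\pm(ba-ab)$, so $ab=ba$. By (\ref{tripowers}), multiplication by $b$ injects $R_m$ into $R_{m+1}$ with cokernel $\Hom(\Z_G,\delta)=\Z$, and this cokernel is generated by $a^{m+1}$. Hence $R=\Z[a,b]$.

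Since $A$ is invertible, $x*1_A$ and $1_A*x$ generate the same infinite cyclic group, so they agree up to sign. Composing them with $a$ gives $xa$ and $ax$. These are equal and nonzero, so the sign is $+$.
\end{proof}

For $F\in\CC$, the sum $M(F)=\bigoplus_{m\geq0,\,d}M_m^d(F)$ is a bigraded $R$-module. The left and right actions coincide by the last part of Lemma \ref{ring}.

The functor $M$ takes triangles to long exact sequences, and $M(\delta)$ and $M(A)$ are free of rank one. Hence $M(F)$ is always finitely generated. It defines a coherent sheaf $\MM(F)$ on $\mathrm{Proj}\,R=\mathbb P^1_\Z$, formed using the grading by $m$. This sheaf retains the grading by $d$. By Serre's theorem,
\begin{equation}\label{serre}
M_m(F)=H^0\big(\mathbb P^1_\Z,\MM(F)(m)\big)\qquad\text{for } m\gg0.
\end{equation}

\subsection{The type of a complex}

\begin{define}
A \textbf{bifiltered lattice} is a finitely generated free abelian group $V$ with a decreasing filtration $\Phi^d$ and an increasing filtration $\Psi_d$, indexed by $d\in2\Z$. Each filtration consists of direct summands and includes both $0$ and $V$.
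\end{define}

Put $z=b/a$, which has degree $-2$. A bifiltered lattice determines a graded vector bundle $\mathcal R(V)$ on $\mathbb P^1_\Z$. It is obtained by gluing the free $\Z[z]$-module $\bigoplus\Phi^dz^{-d/2}$ to the free $\Z[z^{-1}]$-module $\bigoplus\Psi_dz^{-d/2}$ inside $V[z^{\pm1}]$.

This construction respects tensor products. Conversely, an evenly graded coherent sheaf that is graded free on both charts equals $\mathcal R(V)$, where $V$ is its fibre at $z=1$. The sections of $\mathcal R(V)(m)$ of even degree $d$ are
\begin{equation}\label{sections}
\Phi^d\cap\Psi_{d+2m},
\end{equation}
and $a$ and $b$ act on these groups by inclusions.

\begin{define}
A complex $F\in\CC$ has \textbf{type} $V$ if $\MM(F)\cong\mathcal R(V)$ as graded sheaves.
\end{define}

\begin{prop}\label{tensor}
If $F$ and $F'$ have types $V$ and $V'$, then $F*F'$ has type $V\otimes V'$.
\end{prop}

\begin{proof}
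For any $F'\in\CC$, convolution of morphisms defines a natural map
$$\MM(F)\otimes\MM(F')\to\MM(F*F').$$
Since $\MM(F)$ is locally free, both sides take triangles in $F'$ to long exact sequences. The map is an isomorphism for $F'=\delta$ and $F'=A$. These generate $\CC$, so it is an isomorphism for all $F'$ by the five lemma.
\end{proof}

\begin{prop}\label{readoff}
If $F$ has type $V$, then for every even $d$,
$$H^d(F_{-1})\cong V/(\Phi^{d+2}+\Psi_d),\qquad H^{d-1}(F_{-1})\cong\Phi^{d+2}\cap\Psi_d.$$
The same holds for $F_1$ with $\Psi_d$ replaced by $\Psi_{d-2}$.
\end{prop}

\begin{proof}
Fix $m\in\Z$ and $N\geq1$, and let $L=\fib(b^N:A^{m+N}\to A^m[-2N])$. By (\ref{tripowers}), $L$ is built from shifts of $\Z_G$. Hence $L*E=0$, and $a^N$ induces an isomorphism $L*A^N\to L$.

Now $a^N$ gives a morphism to the triangle defining $L$ from its convolution with $A^N$. Applying $\Hom^*(-,F)$, we get a ladder of long exact sequences in which every third rung is an isomorphism. This yields a Mayer--Vietoris sequence
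$$\cdots\to M_m^d\to M_{m+N}^d\oplus M_{m+N}^{d-2N}\xrightarrow{(b^N,\,-a^N)}M_{m+2N}^{d-2N}\to M_m^{d+1}\to\cdots.$$

Take $N$ large. By (\ref{serre}) and (\ref{sections}), the two middle terms vanish for odd $d$. For a given even $d$, the middle map is the difference of the inclusions $\Phi^d\oplus\Psi_{d+2m}\to V$. Its kernel is therefore $M_m^d$ and its cokernel is $M_m^{d+1}$. Now set $m=-1,-2$ and use (\ref{stalkhom}).
\end{proof}

The next criterion lets us recognize when a complex has a type.

\begin{prop}\label{criterion}
Let $F\in\CC$. Suppose that $H^*(G,F)$ and $H^*((F*E)_{-1})$ are free and vanish in odd degrees. Then $F$ has a type $V$, and
$$\Phi^d/\Phi^{d+2}\cong H^d(G,F),\qquad\Psi_d/\Psi_{d-2}\cong H^d\big((F*E)_{-1}\big).$$
\end{prop}

\begin{proof}
Write $M=M(F)$. From (\ref{tripowers}), and from the triangle $F*E\to F*A\to F$ together with (\ref{ME}), we obtain long exact sequences
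\begin{gather*}
\cdots\to M_m^{d+2}\overset{b}{\to}M_{m+1}^d\to H^d(G,F)\to M_m^{d+3}\to\cdots,\\
\cdots\to M_m^d\overset{a}{\to}M_{m+1}^d\to H^{d+2m+2}\big((F*E)_{-1}\big)\to M_m^{d+1}\to\cdots.
\end{gather*}
By hypothesis, $a$ and $b$ are surjective on the odd part of $M$ and injective on the even part.

The odd part of each $M_m$ occupies finitely many degrees. When $m$ increases by one, its lowest degree cannot decrease, because $a$ is surjective. Its highest degree drops by at least 2, because $b$ is surjective. So the odd part vanishes for $m\gg0$. For such $m$,
$$(M/bM)_m^d\cong H^d(G,F),\qquad(M/aM)_m^d\cong H^{d+2m}\big((F*E)_{-1}\big).$$

The sections of $\MM(F)$ over the chart $a\neq0$ thus form a finitely generated graded $\Z[z]$-module on which $z$ is injective, with cokernel the free group $H^*(G,F)$. Such a module is graded free. The same argument applies on the chart $b\neq0$, where the cokernel of $z^{-1}$ is $H^*((F*E)_{-1})$.
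\end{proof}

For example, if $e$ is even then $A^m[-e]$ has type $\Z$, with $\Phi$ jumping in degree $e$ and $\Psi$ in degree $e+2m$.

\section{Orientable surfaces}\label{orsec}

Let $C$ be the complex of the commutator map $G^2\to G$. This map is a submersion at every pair with finite centralizer, and hence at every noncommuting pair. It is therefore a fibre bundle over $U$, so $C\in\CC$. Its fibre over $-1$ consists of the orthonormal pairs of imaginary quaternions, and is a copy of $SO(3)$. For $\Sigma$ orientable of genus $h$ we have $[w_\Sigma]=C^h$.

\subsection{The commutator map}

The link with \S\ref{nonorsec} is Dyck's relation.

\begin{lem}\label{dyck}
$C*S\cong S^3$.
\end{lem}

\begin{proof}
In the free group on $u,v,w$, put
$$x=uvw,\qquad y=w^{-1}v^{-1}u^{-1}w^{-1}vw,\qquad z=w^{-1}v^{-1}w^2.$$
Then $x^2y^2z^2=uvu^{-1}v^{-1}w^2$. Since $xyz=w$ and $xy=w^{-1}vw$, the elements $x,y,z$ form a basis. They define a diffeomorphism of $G^3$ that identifies the maps $[u,v](-w^2)$ and $(-x^2)(-y^2)(-z^2)$.
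\end{proof}

\begin{prop}\label{handle}
We have $C\cong C'\oplus\delta[-3]^{\oplus2}$, where $C'$ has type $V_1=\Z[\epsilon]/(\epsilon^2-1)$ with filtrations
$$\Phi^d=\begin{cases}V_1&d\leq0\\ \Z(1+\epsilon)&d=2,4,6\\ 0&d\geq8,\end{cases}\qquad
\Psi_d=\begin{cases}0&d\leq0\\ \Z(1-\epsilon)&d=2\\ V_1&d\geq4.\end{cases}$$
\end{prop}

\begin{proof}
The commutator map sends the submanifolds $G\times\{1\}$ and $\{1\}\times G$ to $1$. Their Thom classes therefore give two morphisms $\delta[-3]\to C$. Restriction to them, followed by integration, gives two morphisms $C\to\delta[-3]$. The composite endomorphism of $\delta[-3]^{\oplus2}$ can be computed on global cohomology, where it is the intersection matrix of the two submanifolds. This matrix is unimodular, so we obtain the splitting. The complement $C'$ has global cohomology $\Z$ in degrees 0 and 6 only.

By Lemma \ref{dyck} and Corollary \ref{structure}(iii),
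$$(C*E)[-1]\oplus(C*E)[-2]\cong C*S*E\cong S^3*E.$$
The stalk of the right side at $-1$ has free cohomology with Poincar\'e polynomial $(t+t^2)^3$. So $H^*((C*E)_{-1})$ is free with Poincar\'e polynomial $(t+t^2)^2$. Removing the two copies of $E[-3]$, we find that $H^*((C'*E)_{-1})$ is $\Z$ in degrees 2 and 4 only.

By Proposition \ref{criterion}, $C'$ has a type $V$ of rank two, with $\Phi$ jumping in degrees $0,6$ and $\Psi$ in degrees $2,4$. Let $v_+$ and $v_-$ generate the summands $\Phi^6$ and $\Psi_2$. By Proposition \ref{readoff},
$$V/(\Z v_++\Z v_-)\cong H^2(C'_{-1})=H^2(SO(3))=\Z/2.$$
Since $v_+$ and $v_-$ are primitive, it follows that $(v_++v_-)/2$ and $(v_+-v_-)/2$ form a basis of $V$. Call these $1$ and $\epsilon$.
\end{proof}

\subsection{Integral cohomology}

\begin{proof}[Proof of Theorem \ref{orient}]
By Proposition \ref{handle},
\begin{equation}\label{expand}
C^h\cong\bigoplus_{j=0}^h\big((C')^j[-3(h-j)]\big)^{\oplus2^{h-j}\binom hj}.
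\end{equation}
By Proposition \ref{tensor}, $(C')^j$ has type $V_1^{\otimes j}=V_j$. A tensor with $c$ factors equal to $1+\epsilon$ lies in $\Phi^{6c}$, and one with $c'$ factors equal to $1-\epsilon$ lies in $\Psi_{4j-2c'}$. These tensors span the two filtrations, so
$$\Phi^{2e+2}=I_+(\lfloor e/3\rfloor+1),\qquad\Psi_{2e}=I_-(2j-e).$$
Now apply Proposition \ref{readoff} with $d=2e$.

For the last statement take $j=h$ and $e=2h-1$. Then $V_h/I_-(1)=\Z$, with each $\epsilon_i$ mapping to $1$. Hence $Q_h(c,1)=\Z/2^c$ for $c=\lfloor e/3\rfloor+1=\lceil2h/3\rceil\leq h$.
\end{proof}

\subsection{Characteristic 2 coefficients}

\begin{proof}[Proof of Theorem \ref{modtwo}, orientable case]
A bounded complex of abelian groups is determined up to quasi-isomorphism by its cohomology. So if $F$ has type $V$, Proposition \ref{readoff} shows that $F_{-1}$ is quasi-isomorphic to the sum of the complexes of free groups $\Phi^{d+2}\oplus\Psi_d\to V$, placed in degrees $d-1$ and $d$. The same goes for $F_1$. Hence the mod 2 Betti numbers of the stalks of all powers of $F$ depend only on the bifiltered vector space $V\otimes\F_2$.

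The lines $\Z(1+\epsilon)$ and $\Z(1-\epsilon)$ coincide mod 2. The complex $A^2\oplus A^{-2}[-6]$ has a type with the same jumps as $V_1$, in which $\Phi^6=\Psi_2$. So the two types agree mod 2. By (\ref{expand}), the stalks of $C^h$ have the same mod 2 Betti numbers as those of
$$\big(A^2\oplus\delta[-3]^{\oplus2}\oplus A^{-2}[-6]\big)^h\cong\big(A\oplus A^{-1}[-3]\big)^{2h}.$$
These were computed in the nonorientable case.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ssconj}]
By Theorem \ref{modtwo},
\begin{equation}\label{halves}
P_t(X^r;\F_2)=\sum_{q<h}\binom{2h}q\frac{t^{3q}-t^{4h-q}}{1-t^2}+t^{-1}\sum_{q>h}\binom{2h}q\frac{t^{4h-q}-t^{3q}}{1-t^2}.
\end{equation}
In degrees at most $3h-2$ this agrees with
$$f_h=\frac{(1+t^3)^{2h}+t^{2h-1}(1+t)^{2h}}{1-t^2}.$$
The first formula now follows from $f_{h+1}=(t+t^2)^2f_h+(1-t^4)(1+t^3)^{2h}$.

In each degree from $3h-3$ to $3h$, and for each $q<h$, exactly one of the terms of (\ref{halves}) indexed by $q$ and $2h-q$ contributes. So the Betti number is $\sum_{q<h}\binom{2h}q$, which is the second formula. The total is $\sum_q|2h-2q|\binom{2h}q=2h\binom{2h}h$.
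\end{proof}

\section{Equivariant cohomology}\label{equivariant}

\subsection{The moduli stacks}

We call an action equivariantly formal over a field if the Serre spectral sequence of its Borel fibration degenerates at $E_2$. In this section we complete the proofs of Theorems \ref{modtwo} and \ref{nonor}. Let $X=X^r$ or $X^s$.

\begin{lem}\label{formal}
For every $\Sigma$, the $G$-space $X$ is equivariantly formal over $\F_2$.
\end{lem}

\begin{proof}
The centre $Z=\{\pm1\}$ acts trivially on $X$, so the spectral sequence for $Z$ degenerates. The restriction $H^*(BG;\F_2)\to H^*(BZ;\F_2)$ is injective. So the spectral sequence for $G$ maps to that for $Z$ injectively on $E_2$, and it degenerates as well.
\end{proof}

This gives the last statement of Theorem \ref{modtwo}.

\begin{proof}[End of the proof of Theorem \ref{nonor}]
Let $\Sigma$ be nonorientable. By \cite[Theorem 1.2]{B} the action is equivariantly formal over $\Q$. For odd $p$ we therefore have coefficientwise inequalities
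$$\frac{P_t(X;\Q)}{1-t^4}=P_t^G(X;\Q)\leq P_t^G(X;\F_p)\leq\frac{P_t(X;\F_p)}{1-t^4}=\frac{P_t(X;\Q)}{1-t^4}.$$
Hence $H_G^*(X)$ has no odd torsion.

By Lemma \ref{formal} the Gysin sequence
$$0\to H_G^{*-4}(X;\F_2)\overset{c_2}{\longrightarrow}H_G^*(X;\F_2)\to H^*(X;\F_2)\to0$$
is short exact. It commutes with the Bockstein $Sq^1$ because $c_2$ is integral. Since all torsion in $H^*(X)$ has order two, the $Sq^1$-cohomology of $H^*(X;\F_2)$ has Poincar\'e polynomial $P_t(X;\Q)$. So the $Sq^1$-cohomology of $H_G^*(X;\F_2)$ has Poincar\'e series at most $P_t(X;\Q)/(1-t^4)=P_t^G(X;\Q)$. It follows that all torsion in $H_G^*(X)$ has order two.

The groups $H_G^*(X)$ are thus determined by their rational and mod 2 Betti numbers, and these agree with those of $H^*(X)\otimes H^*(BG)$.
\end{proof}

\subsection{The moduli space of stable bundles}

Let $\Sigma$ be a Riemann surface of genus $h\geq2$. The group $SO(3)$ acts freely on $X^r$, and $N=X^r/SO(3)$ is the moduli space of stable rank two bundles with fixed determinant of odd degree. By \cite{N} and \cite[\S9]{AB}, $H^*(N)$ is torsion free, $H^2(N)=\Z\alpha$, and
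\begin{equation}\label{PN}
P_t(N)=\frac{(1+t^3)^{2h}-t^{2h}(1+t)^{2h}}{(1-t^2)(1-t^4)}.
\end{equation}

\begin{cor}\label{lefschetz}
The ring $H^*(N;\F_2)/(\alpha)$ has Poincar\'e polynomial
$$\sum_{q=0}^{h-1}\binom{2h}qt^{3q}\big(1+t^4+\dots+t^{4(h-q-1)}\big).$$
\end{cor}

\begin{proof}
By Theorem \ref{modtwo}, $H^1(X^r;\F_2)=0$. So the bundle $X^r\to N$ has nonzero $w_2$, which must be $\alpha$ mod 2. The homotopy quotient of $X^r$ by $G$ is the homotopy fibre of $w_2:N\to K(\Z/2,2)$. Equivalently, it is the circle bundle over $N\times\mathbb CP^\infty$ with Euler class $\alpha-2c_1$.

Let $u(t)$ and $v(t)$ be the Poincar\'e polynomials of the cokernel and kernel of $\alpha$ on $H^*(N;\F_2)$. The Gysin sequence and Lemma \ref{formal} give the first equation below, and counting dimensions gives the second:
$$u+tv=\frac{P_t(X^r;\F_2)}{1+t^2},\qquad u-t^2v=(1-t^2)P_t(N).$$
Substitute (\ref{halves}) and (\ref{PN}) and solve for $u$.
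\end{proof}

\section{Flat $SO(3)$-bundles}\label{sosec}

The map $s$ and the commutator map descend to maps $\bar s:SO(3)\to G$ and $SO(3)^2\to G$. Let $\bar S$ and $\bar C$ be their complexes. The cohomology of $Y^r$ and $Y^s$ is that of the stalks at $-1$ and $1$ of $\bar S^k$ in the nonorientable case, and of $\bar C^h$ in the orientable case.

\begin{lem}\label{splitso}
$\bar S\cong\Z_G\oplus(\delta\otimes\Z/2)[-2]$.
\end{lem}

\begin{proof}
The map $\bar s$ is a homeomorphism over $U$, and its fibre over $1$ is $\R P^2$. It is thus a map of degree $\pm1$ between closed oriented 3-manifolds, so the trace map splits $\Z_G\to\bar S$. The complement is supported at $1$, where its cohomology is $\tilde H^*(\R P^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sothree}]
By Lemma \ref{splitso} and (\ref{kunneth}), for any $F\in\CC$ and $g\in G$,
\begin{equation}\label{sostep}
(F*\bar S)_g\cong R\Gamma(F)\oplus(F_g\otimes\Z/2)[-2].
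\end{equation}
Taking $F=\bar S^{k-1}$ proves the integral statement. Reducing mod 2, we see that $y_k=P_t((\bar S^k)_g;\F_2)$ satisfies
$$y_k=(1+t+t^2+t^3)^{k-1}+(t+t^2)\,y_{k-1},$$
with $y_0=0$ for $g=-1$ and $y_0=1$ for $g=1$. This gives the stated polynomials for nonorientable $\Sigma$.

The substitution in Lemma \ref{dyck} descends to $SO(3)^3$, so $\bar C^h*\bar S\cong\bar S^{2h}*\bar S$. Apply (\ref{sostep}) to both sides and reduce mod 2. The first summands both compute $H^*(SO(3)^{2h};\F_2)$. Cancelling them and dividing by $t+t^2$, we find that the stalks of $\bar C^h$ and $\bar S^{2h}$ have the same mod 2 Poincar\'e polynomials.

Finally, let $\Gamma\cong(\Z/2)^2$ be the diagonal subgroup of $SO(3)$. It is its own centralizer, so its fixed set in $Y^r\sqcup Y^s$ is $\Hom(\pi_1(\Sigma),\Gamma)$, which has $4^k$ points. The mod 2 Betti numbers of $Y^r\sqcup Y^s$ also sum to $4^k$. By Borel's criterion \cite{Bo}, an action of an elementary abelian 2-group on a finite complex is equivariantly formal over $\F_2$ when the space and its fixed set have the same total mod 2 Betti number. So the action of $\Gamma$ is equivariantly formal. Since $H^*(BSO(3);\F_2)\to H^*(B\Gamma;\F_2)$ is injective, the argument of Lemma \ref{formal} shows that the action of $SO(3)$ is equivariantly formal too.
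\end{proof}

\begin{rmk}
For orientable $\Sigma$ the action of $SO(3)$ on $Y^r$ has finite stabilizers, so it is not equivariantly formal over $\Q$. Lemma \ref{formal} and Theorem \ref{sothree} show that the formality found in \cite{B}, which over $\Q$ is special to nonorientable surfaces, holds for all closed surfaces over $\F_2$.
\end{rmk}

\end{document}
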